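\documentclass[11pt,a4paper]{article}

\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title{Strong clique immersions from minimum degree $4t$\\ and chromatic number $5t/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a simple graph has a strong immersion of $K_t$ whenever its minimum degree is at least $4t$, and whenever its chromatic number is at least $5t/2$. The previous bounds, due to Gauthier, Le and Wollan, were $7t+7$ and $3.54t+4$, and were for immersions that need not be strong. For strong immersions, the previous bound was minimum degree $11t+7$, due to Dvo\v{r}\'ak and Yepremyan.
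\end{abstract}

\section{Introduction}\label{section:introduction}

\subsection{Coloring and clique minors}

Throughout, graphs are finite, simple and nonempty. Multigraphs may have parallel edges but have no loops.

Hadwiger \cite{Had} conjectured in 1943 that chromatic number $t$ forces a $K_t$ minor. This is a theorem for $t\le 6$, the last case being due to Robertson, Seymour and Thomas \cite{RST}. For large $t$, a recent preprint \cite{OAI} announces counterexamples with independence number two. We study the corresponding question for immersions, where the vertices of the clique are to be joined by edge-disjoint paths.

\subsection{Clique immersions}

An \emph{immersion} of $K_t$ in a multigraph consists of $t$ distinct \emph{branch vertices} together with pairwise edge-disjoint paths, one between each two of them. It is \emph{strong} if no branch vertex is an internal vertex of one of the paths. Lescure and Meyniel made the following conjecture. Abu-Khzam and Langston \cite{AL} later proposed it without the word ``strong''.

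\begin{conjecture}[\cite{LM}]\label{conj:main}
Every graph $G$ has a strong immersion of $K_{\chi(G)}$.
\end{conjecture}

The weak form is known when $\chi(G)\le 7$ \cite{DKMO,LM}. Fox, Pach and Suk \cite{FPS} verified it for graphs whose order is not much larger than their chromatic number. For graphs with independence number two, Dahlke \cite{Dah} proved the weak form, and Deng and Wu \cite{DW} then proved the strong form.

All known linear bounds for general graphs go through the minimum degree. Minimum degree $t-1$ does not force an immersion of $K_t$ when $t\ge 8$ \cite{CH,DDFMMS}. Dvo\v{r}\'ak and Yepremyan asked whether one more is enough; a positive answer would imply the weak form of Conjecture \ref{conj:main}.

\begin{problem}[\cite{DY}]\label{problem:degree}
Does minimum degree $t$ always force an immersion of $K_t$?
\end{problem}

DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide \cite{DDFMMS} showed that minimum degree $200t$ forces a strong immersion of $K_t$, and Dvo\v{r}\'ak and Yepremyan \cite{DY} lowered this to $11t+7$. For immersions that need not be strong, Gauthier, Le and Wollan obtained the following bounds, which to our knowledge have not been improved since.

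\begin{theorem}[Gauthier--Le--Wollan, \cite{GLW}]\label{theorem:GLW}
If $\delta(G)\ge 7t+7$ or $\chi(G)\ge 3.54t+4$, then $G$ has an immersion of $K_t$.
\end{theorem}

We lower both constants, and the immersions we find are strong.

\begin{theorem}\label{theorem:mindeg}
For every positive integer $t$, a graph with minimum degree at least $4t$ has a strong immersion of $K_t$.
\end{theorem}

\begin{theorem}\label{theorem:chromatic}
For every positive integer $t$, a graph with chromatic number at least $5t/2$ has a strong immersion of $K_t$.
\end{theorem}

We do not settle Conjecture \ref{conj:main} or Problem \ref{problem:degree}: our bounds exceed the proposed ones by factors of $5/2$ and $4$.

The proof of Theorem \ref{theorem:mindeg} follows the strategy of \cite{DDFMMS,DY,GLW}. One tries to remove a vertex by pairing up its edges without creating parallel edges. When this fails, matching theory supplies other vertices with nearly the same neighborhood, and one tries to remove those too. In \cite{DY,GLW}, each failure restarts the procedure from the original graph, and the neighborhoods drift apart. As in \cite{DDFMMS}, we do not restart. This lets us keep all vertices awaiting removal adjacent to the whole of one large set.

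The main new step is the way the clique is extracted. We undo only the last few removals, and use the restored vertices as branch vertices. Restoring a vertex $w$ may cost another branch vertex $x$ one of its edges, but only if $x$ becomes adjacent to $w$, in which case no path from $x$ to $w$ has to be found. Thus $w$ is charged to $x$ once rather than twice.

\subsection{Notation}

For a vertex $x$ and a vertex set $Y$ of a multigraph $H$, we write $e_H(x,Y)$ for the number of edges from $x$ to $Y$. Following \cite{GLW}, we write $f_H(x|Y)$ for the number of non-neighbors of $x$ in $Y\setminus\{x\}$, and we call a pair of distinct non-adjacent vertices a \emph{missing edge}. Two disjoint sets are \emph{complete} to each other if every vertex of one is adjacent to every vertex of the other. A multigraph is \emph{even} if all its degrees are even.

To \emph{suppress} a vertex $z$ of even degree, we partition the edges at $z$ into pairs, add a new edge $xy$ for each pair $\{zx,zy\}$ with $x\ne y$, and delete $z$. A pair with $x=y$ simply disappears. Suppressing a vertex of an even multigraph gives an even multigraph.

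\begin{lemma}\label{lemma:suppress}
Let $F$ be obtained from a multigraph $H$ by suppressing the vertices of a set $Y$ one after another.
\begin{enumerate}[label=(\alph*)]
\item\label{sup:lift} If $F$ has a strong immersion of $K_t$, then so does $H$.
\item\label{sup:new} Each $x\in V(F)$ has at most $e_H(x,Y)$ neighbors in $F$ that are not its neighbors in $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $|Y|$, the edges of $F$ correspond to pairwise edge-disjoint trails of $H$ that have the same ends and have all internal vertices in $Y$. For \ref{sup:lift}, replace each edge of the immersion by its trail, and shorten the resulting trails to paths. For \ref{sup:new}, the trail of an edge from $x$ to a new neighbor begins with an edge from $x$ to $Y$, and different trails begin with different edges.
\end{proof}

Section \ref{section:dense} gives a condition under which a clique can be immersed using paths of length at most two. Theorem \ref{theorem:mindeg} is proved in Section \ref{section:minimum}, and Theorem \ref{theorem:chromatic} in Section \ref{section:chromatic}.

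\section{Clique immersion through common neighbors}\label{section:dense}

We use two known results.

\begin{proposition}[H\"aggkvist--Janssen, \cite{HJ}]\label{prop:HJ}
If each edge of $K_n$ has a list of at least $n$ colors, then the edges can be properly colored from their lists.
\end{proposition}

\begin{proposition}[\cite{DY}, Lemma 6]\label{prop:multipartite}
A complete multipartite graph with minimum degree at least $t$ has a strong immersion of $K_t$.
\end{proposition}

In the next lemma, $W$ will be a set of vertices found earlier in our procedure, and $C_1,\dots,C_r$ will be the parts of a complete multipartite graph found in its last step.

\begin{lemma}\label{lemma:dense}
Let $H$ be a multigraph and let $W,C_1,\dots,C_r,X$ be pairwise disjoint nonempty sets of vertices. Let $U=C_1\cup\dots\cup C_r$ and $U_0\subseteq U$, and put $j=|W|$ and $t=j+|U|$. For $x\in W\cup U$, define
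\[
g(x)=\begin{cases}
f_H\big(x\,|\,W\cup X\cup U_0\big) & \text{if } x\in W,\\
f_H\big(x\,|\,W\cup X\cup (U\setminus C_i)\big) & \text{if } x\in C_i.
\end{cases}
\]
Suppose that $|X|+|U_0|+r\ge 2t$, and that
\begin{equation}\label{eq:g}
g(x)+g(y)\le 2j-1\quad\text{for all distinct } x,y\in W\cup U.
\end{equation}
Then $H$ has a strong immersion of $K_t$ whose set of branch vertices is $W\cup U$.
\end{lemma}

\begin{proof}
Since $2t=2j+2|U|$ and $|U|-r=\sum_i(|C_i|-1)$, the first hypothesis says that
\begin{equation}\label{eq:X}
|X|\ge 2j+\sum_{i=1}^r\big(|C_i|-1\big)+|U\setminus U_0|.
\end{equation}
We will color each missing edge inside $W\cup U$ with a common neighbor of its ends in $X$, so that missing edges with a common end receive different colors. This suffices. Indeed, join adjacent vertices of $W\cup U$ by an edge, and join the ends of a missing edge $xy$ of color $c$ by the path $xcy$. These paths are edge-disjoint, and their internal vertices lie in $X$.

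Say that a color $c\in X$ is \emph{blocked} at $x$ if $c$ is not adjacent to $x$, or if $c$ has already been given to a missing edge at $x$. We color in three stages.

\textbf{Stage 1:} missing edges inside a set $C_i$. By \eqref{eq:g} and \eqref{eq:X}, any two vertices of $C_i$ have at least $|X|-(2j-1)\ge |C_i|$ common neighbors in $X$. So Proposition \ref{prop:HJ} colors these missing edges. The sets $C_i$ are disjoint and can be treated independently.

\textbf{Stage 2:} missing edges inside $W$. No missing edge between $W$ and $U$ has been colored yet. Hence, throughout this stage, at most $g(x)$ colors are blocked at a vertex $x\in W$. At most $2j-1<|X|$ colors are therefore blocked at the two ends of a missing edge together, and we can color greedily.

\textbf{Stage 3:} all other missing edges. At any time, the number of colors blocked at $x$ is at most $f_H(x|X)+f_H(x|W\cup U)$. This is at most $g(x)+|U\setminus U_0|$ if $x\in W$, and at most $g(x)+|C_i|-1$ if $x\in C_i$. The ends of an uncolored missing edge lie in two different sets among $W,C_1,\dots,C_r$. So the number of colors blocked at one end or the other is at most
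\[
2j-1+\sum_{i=1}^r\big(|C_i|-1\big)+|U\setminus U_0|.
\]
By \eqref{eq:X} this is less than $|X|$, and again we can color greedily.
\end{proof}

\section{Strong immersion via minimum degree}\label{section:minimum}

Most of the work for Theorem \ref{theorem:mindeg} is in the following lemma. It assumes a lower bound on the degree of just one vertex.

\begin{lemma}\label{lemma:main}
Let $t\ge 2$, let $G$ be an even graph with no strong immersion of $K_t$, and let $v$ be a vertex of degree at least $4t-4$. Then there is a set $Z$ with $v\in Z$ and $|Z|\le t-1$ whose vertices can be suppressed one after another so that the result is a simple graph in which every vertex has the same degree as in $G$.
\end{lemma}

\begin{proof}
We run a procedure whose \emph{states} are triples $(F,Z,L)$, where $F$ is a multigraph and $Z,L\subseteq V(G)$. In a state, the vertices of $Z\cap V(F)$ are called \emph{active}, and those of $V(G)\setminus Z$ are called \emph{passive}. Every state is required to satisfy the following.
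\begin{enumerate}[label=(\roman*)]
\item\label{st:Z} We have $v\in Z$ and $|Z|\le t-1$, and $F$ is obtained from $G$ by suppressing some vertices of $Z$.
\item\label{st:passive} Every passive vertex has the same degree in $F$ as in $G$, and no two passive vertices are joined by parallel edges.
\item\label{st:double} At most one pair consisting of an active vertex and a passive vertex is joined by parallel edges. If there is such a pair, it is joined by exactly two edges, and we call it \emph{the double edge}.
\item\label{st:L} The set $L$ consists of passive vertices, $|L|\ge 4t-2-2|Z|$, and every active vertex is adjacent in $F$ to every vertex of $L$.
\end{enumerate}
Parallel edges between active vertices are unrestricted. By \ref{st:Z} and Lemma \ref{lemma:suppress}\ref{sup:lift}, $F$ is even and has no strong immersion of $K_t$. By \ref{st:Z} and \ref{st:L},
\begin{equation}\label{eq:L}
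|L|\ge 2t.
\end{equation}

The first state is $(G,\{v\},N_G(v))$. We will show that if a state has an active vertex, then we can pass to a new state in one of two ways:
\begin{itemize}
\item suppress an active vertex, keeping $Z$ and $L$; or
\item add a nonempty set of passive vertices to $Z$ and replace $L$ by a subset, keeping $F$.
\end{itemize}
Each vertex becomes active at most once and is suppressed at most once. So the procedure ends in a state with no active vertex, and then \ref{st:Z} and \ref{st:passive} give the lemma.

Consider, then, a state $(F,Z,L)$ reached by the procedure that has an active vertex. If there is a double edge, let $z$ be its active end; otherwise let $z$ be any active vertex. Let $R$ be the set of passive neighbors of $z$, so that $L\subseteq R$. As in \cite{DY}, we record the permitted pairings in an auxiliary graph. Let $J$ be the graph whose vertices are the edges of $F$ from $z$ to $R$, in which $zx$ and $zy$ are adjacent exactly when $xy$ is a missing edge of $F$.

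\begin{claim}\label{claim:suppress}
If $J$ has a matching that covers all but at most one of its vertices, then $z$ can be suppressed so as to obtain a new state.
\end{claim}

\begin{proof}
Pair the edges from $z$ to $R$ according to the matching. If one of them is left over, then $z$ has an edge to an active vertex, because its degree is even; pair these two edges. The remaining edges at $z$ all go to active vertices, and we pair them arbitrarily.

Each new edge between passive vertices was a missing edge of $F$. No such edge $xy$ is created twice, since that would require both $x$ and $y$ to be joined to $z$ by two edges, contrary to \ref{st:double}. A pair can disappear only if both its edges go to an active vertex, so the degrees of passive vertices are unchanged. This gives \ref{st:passive}.

The double edge, if there was one, is deleted with $z$, and at most one edge is created between an active and a passive vertex. This gives \ref{st:double}. Conditions \ref{st:Z} and \ref{st:L} are unaffected.
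\end{proof}

From now on we assume that $J$ has no such matching.

\begin{claim}\label{claim:barrier}
There is a partition $R=S\cup C_0\cup C_1\cup\dots\cup C_r$ with $r\ge 1$ and $|S|\le r$ such that $C_0,\dots,C_r$ are nonempty and pairwise complete in $F$.
\end{claim}

\begin{proof}
By the Tutte--Berge formula, there is $S'\subseteq V(J)$ such that $J-S'$ has at least $|S'|+2$ components. If there is no double edge, then $V(J)$ can be identified with $R$, and we take $S=S'$ and let the sets $C_i$ be these components.

Otherwise, let $w$ be the passive end of the double edge, and let $e$ be one of the two edges from $z$ to $w$. Identify $V(J)\setminus\{e\}$ with $R$. Take $S=S'\setminus\{e\}$, and let the sets $C_i$ be the nonempty sets of the form $V(K)\setminus\{e\}$, where $K$ is a component of $J-S'$. These sets are pairwise complete in $F$, and there are at least $|S'|+1\ge |S|+1$ of them. So we are done unless there is only one. In that case $S'=\emptyset$ and $e$ is isolated in $J$, which means that $w$ is adjacent to all other vertices of $R$. We then take $S=\emptyset$, $C_0=R\setminus\{w\}$ and $C_1=\{w\}$; here $C_0$ is nonempty by \eqref{eq:L}.
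\end{proof}

Number the sets so that $C_0$ is a largest one, and put
\[
U=C_1\cup\dots\cup C_r,\qquad U_0=L\cap U,\qquad X=L\setminus(S\cup U).
\]
Since $L\subseteq R$, we have $X\subseteq C_0$, so $U$ is complete to $X$ in $F$. The complete multipartite graph with parts $C_0,\dots,C_r$ is a subgraph of $F$ with minimum degree $|U|$. Hence Proposition \ref{prop:multipartite} gives
\begin{equation}\label{eq:U}
|S|\le r\le |U|\le t-1.
\end{equation}
In particular, $X$ is nonempty by \eqref{eq:L}.

\begin{claim}\label{claim:small}
$|Z|+|U|\le t-1$.
\end{claim}

\begin{proof}
Suppose not, and put $j=t-|U|$. Then $1\le j\le |Z|$. List the vertices of $Z$ as follows: first the suppressed vertices, in the order in which they were suppressed, and then the active vertices, ending with $z$. Let $W$ consist of the last $j$ vertices of this list. Note that $z\in W$.

Let $\Sigma$ be the state just before the first suppression of a vertex of $W$; if no vertex of $W$ has been suppressed, let $\Sigma$ be the current state. Let $H$ be the multigraph of $\Sigma$. Then $W\cup U\cup X\subseteq V(H)$, and every vertex suppressed since $\Sigma$ belongs to $W\setminus\{z\}$. We will apply Lemma \ref{lemma:dense} to $H$ with the sets $W,C_1,\dots,C_r,X$ and $U_0$. Its first hypothesis holds, because \eqref{eq:L} and \eqref{eq:U} give
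\[
|X|+|U_0|+r\ge |L|-|S|+r\ge 2t.
\]

It remains to check \eqref{eq:g}. Let $\varepsilon(x)=1$ if $\Sigma$ has a double edge and $x$ is its passive end, and let $\varepsilon(x)=0$ otherwise. If $x$ is passive in $\Sigma$, then \ref{st:passive} and \ref{st:double} show that
\begin{equation}\label{eq:charge}
e_H(x,Y)+f_H(x|Y)\le |Y|+\varepsilon(x)\qquad\text{for all } Y\subseteq V(H)\setminus\{x\}.
\end{equation}
We show that $g(x)\le j-1+\varepsilon(x)$ for every $x\in W\cup U$.

\textbf{Case 1:} $x\in W$ and $x$ is active in $\Sigma$. The third coordinate of a state only shrinks, so \ref{st:L}, applied to $\Sigma$, shows that $x$ is adjacent in $H$ to all of $L$. Since $X\cup U_0\subseteq L$, we get $g(x)=f_H(x|W)\le j-1$.

\textbf{Case 2:} $x\in W$ and $x$ is passive in $\Sigma$. Put $Y=W\setminus\{x\}$. In the later state in which $x$ became active, it was adjacent to all of $L$, again by \ref{st:L}. All vertices suppressed between $\Sigma$ and that state lie in $Y$. By Lemma \ref{lemma:suppress}\ref{sup:new}, $f_H(x|L)\le e_H(x,Y)$. Therefore \eqref{eq:charge} gives
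\[
g(x)\le f_H(x|L)+f_H(x|Y)\le e_H(x,Y)+f_H(x|Y)\le j-1+\varepsilon(x).
\]

\textbf{Case 3:} $x\in C_i$ with $1\le i\le r$. Then $x$ is passive in $\Sigma$. Put $Y=W\setminus\{z\}$ and $B=X\cup(U\setminus C_i)\cup\{z\}$. In $F$, the vertex $x$ is adjacent to all of $B$, and all vertices suppressed since $\Sigma$ lie in $Y$. By Lemma \ref{lemma:suppress}\ref{sup:new}, $f_H(x|B)\le e_H(x,Y)$. Therefore \eqref{eq:charge} gives
\[
g(x)= f_H(x|B)+f_H(x|Y)\le e_H(x,Y)+f_H(x|Y)\le j-1+\varepsilon(x).
\]

At most one vertex has $\varepsilon(x)=1$, so \eqref{eq:g} follows. By Lemma \ref{lemma:dense}, $H$ has a strong immersion of $K_t$. This is impossible, since $H$ is the multigraph of a state.
\end{proof}

We now check that $(F,Z\cup U,X)$ is a state. Claim \ref{claim:small} gives \ref{st:Z}. Condition \ref{st:passive} is inherited, and so is \ref{st:double}, because no vertex of $U$ is joined to a passive vertex by parallel edges. For \ref{st:L}, the old active vertices are complete to $X\subseteq L$, the set $U$ is complete to $X$, and by \eqref{eq:U},
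\[
|X|\ge |L|-|S|-|U|\ge |L|-2|U|\ge 4t-2-2|Z\cup U|.
\]
As $U$ is nonempty, this is a step of the second kind, and the lemma is proved.
\end{proof}

To apply Lemma \ref{lemma:main}, we first pass to an even subgraph. Call a graph $G$ \emph{$d$-deficient}, as in \cite{GLW}, if
\[
\sum_{x\in V(G)}\max\big(0,\,d-d_G(x)\big)<d.
\]
The next lemma is a variant of \cite[Lemma 13]{DY} and has essentially the same proof. We reduce the additive loss by using the following result on spanning trees.

\begin{proposition}[Hasanvand, {\cite[Section 4.1]{Has}}]\label{prop:tree}
Let $k\ge 2$. Every $k$-edge-connected graph $G$ has a spanning tree $T$ such that $d_T(x)\le\lceil (d_G(x)-2)/k\rceil+2$ for every vertex $x$.
\end{proposition}

\begin{lemma}\label{lemma:even}
Let $d\ge 2$ be an even integer. A graph with minimum degree at least $d+4$ has a $d$-deficient even subgraph.
\end{lemma}

\begin{proof}
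Let $G$ be the graph, and write $\partial Y$ for the set of edges with exactly one end in $Y$. Choose a minimal nonempty set $Y\subseteq V(G)$ with $|\partial Y|<d$; such a set exists because $\partial V(G)=\emptyset$. Clearly $|Y|\ge 2$. If $Y$ is partitioned into nonempty sets $Y_1,Y_2$ with $c$ edges between them, then
\[
2d\le |\partial Y_1|+|\partial Y_2|=|\partial Y|+2c<d+2c.
\]
Hence $G[Y]$ is $k$-edge-connected, where $k=d/2+1$. Let $T$ be a spanning tree of $G[Y]$ as in Proposition \ref{prop:tree}. The graph $G[Y]$ has an even number of vertices of odd degree, so $T$ has a subforest whose vertices of odd degree are exactly these. Deleting the edges of this subforest from $G[Y]$ leaves an even graph $G'$.

Put $\psi(n)=n-\lceil (n-2)/k\rceil-2$. This function is nondecreasing on the integers, and $\psi(n)\ge n-4$ for $n\le 2k+2=d+4$. If $x\in Y$ is incident with $b(x)$ edges of $\partial Y$, then its degree in $G[Y]$ is at least $d+4-b(x)$. Consequently
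\[
d_{G'}(x)\ge\psi\big(d+4-b(x)\big)\ge d-b(x).
\]
Since $\sum_{x\in Y}b(x)=|\partial Y|<d$, the graph $G'$ is $d$-deficient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:mindeg}]
The case $t=1$ is trivial, so let $t\ge 2$ and $d=4t-4$. By Lemma \ref{lemma:even}, it is enough to show that every $d$-deficient even graph has a strong immersion of $K_t$. Let $G$ be a counterexample with as few vertices as possible.

Some vertex $v$ of $G$ has degree at least $d$. Otherwise, in the sum defining deficiency, any vertex $x$ would contribute $d-d_G(x)$ and each of its $d_G(x)$ neighbors would contribute at least $1$, for a total of at least $d$.

Apply Lemma \ref{lemma:main} to $v$, and let $G'$ be the resulting simple graph. It is nonempty, because $|V(G)|>d\ge t-1$. Its vertices have the same degrees as in $G$, so it is even and $d$-deficient. By Lemma \ref{lemma:suppress}\ref{sup:lift}, it has no strong immersion of $K_t$. Thus $G'$ is a smaller counterexample, a contradiction.
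\end{proof}

\section{Strong immersion via the chromatic number}\label{section:chromatic}

We combine Theorem \ref{theorem:mindeg} with Kempe chains. The lemma below is the argument for singleton colors in \cite[Section 4]{GLW}; the case $d_G(v)=k$ goes back to \cite{AL}. We include the proof to make clear that the immersion is strong.

\begin{lemma}\label{lemma:kempe}
Let $v$ be a vertex of a graph $G$ with $\chi(G)=k+1$ and $\chi(G-v)=k$. If $s$ is a nonnegative integer with $s\le 2k-d_G(v)$, then $G$ has a strong immersion of $K_{s+1}$.
\end{lemma}

\begin{proof}
Since $G$ is not $k$-colorable, every proper $k$-coloring of $G-v$ uses all $k$ colors on $N(v)$. Fix one such coloring, and let $\alpha$ be the number of colors used exactly once on $N(v)$. Then $\alpha+2(k-\alpha)\le d_G(v)$, so $\alpha\ge s$. Choose $x_1,\dots,x_s\in N(v)$ and name the colors so that $x_i$ is the only neighbor of $v$ with color $i$.

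For $1\le i<j\le s$, the vertices $x_i$ and $x_j$ lie in the same component of the subgraph induced by colors $i$ and $j$. Otherwise, exchanging these colors on the component of $x_i$ would remove color $i$ from $N(v)$. So there is a path $P_{ij}$ from $x_i$ to $x_j$ in $G-v$ that uses only colors $i$ and $j$. Different paths use different pairs of colors and are therefore edge-disjoint. Moreover, $P_{ij}$ contains no $x_\ell$ with $\ell\notin\{i,j\}$. These paths and the edges $vx_1,\dots,vx_s$ form a strong immersion of $K_{s+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:chromatic}]
Suppose that $\chi(G)=k+1\ge 5t/2$ and that $G$ has no strong immersion of $K_t$. Passing to an induced subgraph, we may assume that $\chi(G-v)=k$ for every vertex $v$. By Theorem \ref{theorem:mindeg}, some vertex $v$ has degree at most $4t-1$. Then
\[
2k-d_G(v)\ge (5t-2)-(4t-1)=t-1.
\]
Lemma \ref{lemma:kempe} with $s=t-1$ now gives a strong immersion of $K_t$, a contradiction.
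\end{proof}

\end{document}
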